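\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf A short proof of the energy and threshold theorems for
  symmetric decreasing solutions of reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Muratov and Zhong classified the long time behavior of symmetric
  decreasing $L^2$ solutions of $u_t=u_{xx}+f(u)$ for bistable,
  monostable and ignition nonlinearities, related it to the limit of
  the energy, and deduced that the threshold between extinction and
  propagation is sharp. We give a short proof of all these theorems.
  Beyond standard parabolic theory, it uses only the comparison
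  principle, the energy identity and elementary ordinary differential
  equations. We also show that in the bistable case the limit energy
  can be identified without any non-degeneracy assumption on $f$.
\end{abstract}

\section{Introduction}

We consider the solution $u(x,t)$ of the Cauchy problem
\begin{gather}
  \label{main}
  u_t=u_{xx}+f(u),\qquad x\in\R,\ t>0,\\
  \label{initial}
  u(x,0)=\phi(x)\ge0,\qquad \phi\in L^2(\R)\cap L^\infty(\R).
\end{gather}
Here $f\in C^1([0,\infty))$, $f(0)=f(1)=0$, and for some
$\theta_0\in[0,1)$
\begin{equation}
  \label{condition}
  f\le0\ \text{on }[0,\theta_0],\qquad
  f>0\ \text{on }(\theta_0,1),\qquad
  f<0\ \text{on }(1,\infty),\qquad \int_0^1f(s)\,ds>0 .
\end{equation}
This covers the bistable, monostable and ignition nonlinearities. The
data are always symmetric decreasing:
\begin{enumerate}
\item[(SD)] $\phi$ is even, and non-increasing on $(0,\infty)$.
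\end{enumerate}
We speak of \emph{extinction} if $u\to0$ uniformly in $\R$ as
$t\to\infty$, and of \emph{propagation} if
$\sup_{|x|\le ct}|u(x,t)-1|\to0$ for some $c>0$. The threshold problem
asks what happens between these two behaviors as the data increase.

Kanel' \cite{K1964} and Aronson and Weinberger \cite{AW1975} showed,
for ignition and bistable nonlinearities, that small data die out and
large data propagate. Zlato\v{s} \cite{Z2006} proved that for
characteristic functions of intervals a single length separates the
two regimes. This was extended to monotone families of compactly
supported data by Du and Matano \cite{DM2010} and, in higher
dimensions, by Pol\'a\v{c}ik \cite{P2011}.

Muratov and Zhong \cite{MZ2013} treated all data satisfying
\eqref{initial} and (SD). For each of the three types of nonlinearity
they proved a convergence theorem, a theorem relating the limit of the
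solution to the limit of its energy, and a sharp threshold theorem.
The central step is that negative energy forces propagation. They
derive it from the theory of exponentially weighted energies and
wave-like solutions of \cite{M2004}, on which their later work on
radial solutions \cite{MZ2017} also rests. Among other later results,
Matano and Pol\'a\v{c}ik \cite{MP2016} obtained the bistable threshold
without symmetry, as a consequence of a general quasiconvergence
theorem. Risler \cite{R2016} proved that the asymptotic energy of
bistable solutions of gradient systems is either nonnegative or
$-\infty$.

Here we give a direct proof of the nine theorems of \cite{MZ2013},
keeping their numbering. There are three main simplifications.
\begin{enumerate}
\item Under a solution with negative energy one can place a solution
  of a Dirichlet problem on a \emph{fixed bounded} interval, also with
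  negative energy. This at once keeps $u(0,t)$ above the level needed
  for propagation. No weighted spaces or variational traveling waves
  are needed.
\item If the energy is bounded below, then $u_t\to0$ in $L^2$ as
  $t\to\infty$, and not just along a sequence. This gives convergence
  for all three nonlinearities together. It replaces both the H\"older
  estimate in time and the separate proof that propagation drives the
  energy to $-\infty$.
\item One differential inequality gives the bistable limit energy,
  whether or not $f'(0)$ vanishes. No decay rates are needed.
\end{enumerate}
Sharpness of the threshold then follows from one explicit subsolution
in the bistable case and another in the ignition case.

Several ingredients are borrowed. Multiplying the equation by $u_x$ to
identify the limit goes back to Fife \cite{Fi1979}. From \cite{MZ2013}
we keep this device, the truncation of the solution, the reading of
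\eqref{main} as an equation in $x$ forced by $u_t$, the $L^2$ identity
on a half-line, and the scheme of the threshold proofs. Negative energy
on a bounded domain is a familiar source of subsolutions (see, e.g.,
\cite{DR2018}), and Flores \cite{Fl1989} linked energy to propagation
through a subsolution for the cubic nonlinearity. Our moving
subsolution is that of Aronson and Weinberger \cite{AW1978}. Comparison
on a half-line driven by $u(0,t)$, and the subsolution used in the
ignition case, come from Zlato\v{s} \cite{Z2006}.

Section \ref{s:prelim} contains the part of the argument common to all
nonlinearities. Sections \ref{s:bistable}, \ref{s:mono} and
\ref{s:ign} complete the bistable case (Theorems
\ref{t:b1}--\ref{t:b3}), the monostable case (Theorems
\ref{t:m1}--\ref{t:m3}) and the ignition case (Theorems
\ref{t:i1}--\ref{t:i3}).

\section{Preliminaries}
\label{s:prelim}

Conditions \eqref{initial}, \eqref{condition} and (SD) are assumed
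throughout the paper. We set $f(s)=0$ for $s<0$, and write
$u(t)=u(\cdot,t)$, $\|\cdot\|$ for the norm of $L^2(\R)$, and $S(t)$
for the heat semigroup. The \emph{energy}
\[
  E[u]:=\int_\R\Big(\frac12u_x^2+V(u)\Big)dx,\qquad
  V(u):=-\int_0^uf(s)\,ds,
\]
is continuous on $H^1(\R)$. By \eqref{condition}, $V$ has exactly one
zero $\theta^*$ in $[\theta_0,1]$. We have $\theta^*<1$, and
\begin{equation}
  \label{V}
  V\ge0\ \text{on }[0,\theta^*],\qquad
  V\ \text{is strictly decreasing on }[\theta^*,1].
\end{equation}
Let $v$ be the even function defined by
\begin{equation}
  \label{stationary}
  v''+f(v)=0,\qquad v(0)=\theta^*,\quad v'(0)=0 .
\end{equation}
Since $\frac12v'^2=V(v)$, it cannot exceed $\theta^*$, and by
uniqueness it has no zero unless $v\equiv0$. So $v$ is defined on $\R$,
with values in $[0,\theta^*]$.

We use the comparison and strong maximum principles, together with the
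following textbook facts (see \cite{Fr1964} and
\cite[Chapter~3]{H1981}).
\begin{enumerate}
\item[(a)] There is a unique bounded solution. It is classical and
  symmetric decreasing for $t>0$, satisfies
  $0\le u\le\max\{1,\|\phi\|_\infty\}$, and belongs to
  \[
    C([0,\infty);L^2)\cap C^1((0,\infty);L^2)\cap C((0,\infty);H^2).
  \]
  For $t\ge1$ the functions $u_x$, $u_{xx}$, $u_t$ are bounded and
  uniformly continuous.
\item[(b)] If $K$ is a Lipschitz constant of $f$ on an interval
  containing $[0,1]$ and the ranges of two solutions $u,\tilde u$, then
  $\|u(t)-\tilde u(t)\|\le e^{K(t-s)}\|u(s)-\tilde u(s)\|$ for
  $t\ge s\ge0$. For $T>0$ the map $\phi\mapsto u(T)$ is continuous from
  $L^2$ to $H^1$ on uniformly bounded sets of data.
\item[(c)] $\frac{d}{dt}E[u(t)]=-\|u_t(t)\|^2$ for $t>0$. The energy is
  likewise non-increasing for the homogeneous Dirichlet problem on a
  bounded interval with data in $H^1_0$.
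\end{enumerate}
We follow the two quantities
\[
  m(t):=u(0,t)=\max_x u(x,t),\qquad
  E_\infty:=\lim_{t\to\infty}E[u(t)]\in[-\infty,\infty).
\]
Comparison with solutions of $y'=f(y)$ gives
$\limsup_{t\to\infty}m(t)\le1$. Also,
\begin{equation}
  \label{ext}
  m(T)\le\theta_0\ \text{for some }T>0
  \quad\Longrightarrow\quad\text{extinction}.
\end{equation}
Indeed, in that case $u\le\theta_0$ and $f(u)\le0$ for $t>T$, so
$u(t)\le S(t-T)u(T)\le(t-T)^{-1/4}\|u(T)\|$.

The first two propositions show that negative energy implies
propagation.

\begin{prop}
  \label{p:neg}
  If $E[u(T)]<0$ for some $T>0$, then there is
  $\alpha\in(\theta^*,1)$ such that $m(t)>\alpha$ for all $t\ge T$.
\end{prop}

\begin{proof}
  The function $g=(u(T)-\varepsilon)_+$ has compact support and tends
  to $u(T)$ in $H^1$ as $\varepsilon\downarrow0$. Fix $\varepsilon$ with
  $E[g]<0$, and $L$ such that $g$ is supported in $[-L,L]$. Let $z$ solve
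  \eqref{main} for $|x|<L$, $t>T$, with $z(\pm L,t)=0$ and $z(T)=g$.
  Then $0\le z\le u$, and by (c)
  \[
    \int_{-L}^LV(z(x,t))\,dx\le E[g]<0\qquad\text{for all }t\ge T .
  \]
  By \eqref{V} there is $\alpha\in(\theta^*,1)$ such that
  $V>E[g]/(2L)$ on $[0,\alpha]$. So at each time $t\ge T$ the function
  $z$ exceeds $\alpha$ somewhere, and hence so does $u$.
\end{proof}

\begin{prop}
  \label{p:prop}
  If $\alpha\in(\theta^*,1)$ and $m(t)\ge\alpha$ for all $t\ge T$, then
  propagation occurs.
\end{prop}

\begin{proof}
  For $c\ge0$, let $q(\xi)$, $\xi\ge0$, solve
  \[
    q''+cq'+f(q)=0,\qquad q(0)=\alpha,\quad q'(0)=0 .
  \]
  Multiplying by $q'$ gives $\frac12q'^2\le V(q)-V(\alpha)$, so
  $q\le\alpha$ by \eqref{V}. For $c=0$ the inequality is an equality.
  Since $q''(0)<0$ and $V>V(\alpha)$ on $[0,\alpha)$, the function $q$
  then decreases and crosses zero. By continuous dependence, $q$ still
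  has a first zero $\ell$ for some small $c>0$, which we fix.

  Let $Q$ equal $\alpha$ on $(-\infty,0]$, $q$ on $[0,\ell]$, and $0$ on
  $[\ell,\infty)$. We have $f(\alpha)>0$, and the only corner of $Q$, at
  $\ell$, is convex. Thus $Q''+cQ'+f(Q)\ge0$ in the sense of
  distributions, and $Q(x+\ell-c(t-T))$ is a subsolution of
  \eqref{main}. It vanishes for $x\ge0$ at $t=T$, and is at most
  $\alpha\le m(t)$ at $x=0$. By comparison on the half-line and symmetry,
  \[
    u(x,t)\ge\alpha\qquad\text{for }|x|\le c(t-T)-\ell .
  \]

  Now let $t_n\to\infty$ and $|x_n|\le ct_n/2$. By (a), a subsequence of
  $u(x_n+\cdot,t_n+\cdot)$ converges locally uniformly to a solution
  $\bar u$ on $\R\times\R$ with $\alpha\le\bar u\le1$. Let $y'=f(y)$,
  $y(0)=\alpha$. Comparison from time $-s$ gives $\bar u(0,0)\ge y(s)$
  for every $s>0$, so $\bar u(0,0)=1$. Hence $u\to1$ uniformly for
  $|x|\le ct/2$.
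\end{proof}

For solutions with bounded energy we use the first integral of the
stationary equation,
\[
  H(x,t):=\frac12u_x^2-V(u).
\]
It vanishes at $x=\pm\infty$ and satisfies $H_x=u_xu_t$. By monotonicity
in $x$ we have $\|u_x\|^2\le2m(t)\|u_x\|_\infty$, which is bounded for
$t\ge1$. So the Cauchy--Schwarz inequality gives
\begin{equation}
  \label{H}
  \sup_x|H(x,t)|\le C\|u_t(t)\|\qquad\text{for }t\ge1 .
\end{equation}

\begin{prop}
  \label{p:conv}
  If $E_\infty>-\infty$, then $H(\cdot,t)\to0$ uniformly and $u(t)\to U$
  in $C^1_{loc}(\R)$, where $U=0$ or $U=v$. If $U(\pm\infty)=0$, then
  $u(t)\to U$ uniformly in $\R$.
\end{prop}

\begin{proof}
  Applying (b) to $u$ and $u(\cdot,\cdot+h)$, dividing by $h$ and letting
  $h\downarrow0$, we get $\|u_t(t)\|\le e^{K(t-s)}\|u_t(s)\|$ for
  $t\ge s>0$. Therefore
  \[
    \|u_t(t)\|^2\le e^{2K}\int_{t-1}^t\|u_t(s)\|^2ds
    =e^{2K}\big(E[u(t-1)]-E[u(t)]\big)\to0,
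  \]
  and $H\to0$ uniformly by \eqref{H}. In particular,
  $V(m(t))=-H(0,t)\to0$.

  By \eqref{ext}, either $m(t)\to0$, or $m(t)>\theta_0$ for all $t>0$. In
  the second case every limit point of $m(t)$ is a zero of $V$ in
  $[\theta_0,1]$, so $m(t)\to\theta^*$. Put $U=0$ or $U=v$ accordingly.
  Since $u_{xx}+f(u)=u_t$ and $u_x(0,t)=0$, the function
  $d=|u-U|+|u_x-U'|$ satisfies
  \[
    d(x,t)\le|m(t)-U(0)|+\sqrt L\,\|u_t(t)\|+(1+K)\int_0^xd(\xi,t)\,d\xi,
    \qquad 0\le x\le L .
  \]
  By Gronwall's inequality, $d\to0$ uniformly on $[-L,L]$ for every $L$.
  The last assertion follows because $0\le u(x,t)\le u(L,t)$ for
  $|x|\ge L$.
\end{proof}

\begin{cor}
  \label{c:alt}
  Either $E_\infty=-\infty$ and propagation occurs, or $E_\infty\ge0$ and
  the conclusions of Proposition \ref{p:conv} hold. In particular, the
  following are equivalent: propagation; $u(t)\to1$ locally uniformly;
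  $E[u(T)]<0$ for some $T>0$; $E_\infty=-\infty$.
\end{cor}

\begin{proof}
  If $E_\infty\ge0$, apply Proposition \ref{p:conv}. If $E_\infty<0$, then
  propagation occurs by Propositions \ref{p:neg} and \ref{p:prop}. Since
  $\theta^*<1$, Proposition \ref{p:conv} then rules out
  $E_\infty>-\infty$.
\end{proof}

The threshold theorems concern the solutions $u_\lambda$ starting from a
family of data $\phi_\lambda$, $\lambda>0$. As in \cite{MZ2013}, each
$\phi_\lambda$ satisfies \eqref{initial} and (SD), and
\begin{enumerate}
\item[(P1)] $\lambda\mapsto\phi_\lambda$ is continuous with values in
  $L^2(\R)$;
\item[(P2)] $\phi_{\lambda_1}\le\phi_{\lambda_2}$ and
  $\|\phi_{\lambda_2}-\phi_{\lambda_1}\|>0$ whenever
  $\lambda_1<\lambda_2$;
\item[(P3)] $\|\phi_\lambda\|\to0$ as $\lambda\to0$.
\end{enumerate}
By the strong maximum principle, $u_{\lambda_1}<u_{\lambda_2}$ for $t>0$
whenever $\lambda_1<\lambda_2$.

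\begin{prop}
  \label{p:family}
  Under (P1)--(P3) there is $\lambda^*\in[0,\infty]$ such that
  propagation occurs exactly for $\lambda>\lambda^*$. If $\theta_0>0$,
  there is also $\lambda_*\in(0,\lambda^*]$ such that extinction occurs
  exactly for $\lambda<\lambda_*$, and $u_\lambda(t)\to v$ locally
  uniformly for every finite $\lambda\in[\lambda_*,\lambda^*]$.
\end{prop}

\begin{proof}
  Propagation is equivalent to $E[u_\lambda(T)]<0$ for some $T>0$. If
  $\theta_0>0$, then by \eqref{ext} extinction is equivalent to
  $u_\lambda(0,T)<\theta_0$ for some $T>0$. By (P2) the data are uniformly
  bounded for bounded $\lambda$, so (b) and (P1) show that both conditions
  are open in $\lambda$. The second holds for small $\lambda$ by (b) and
  (P3). By comparison, propagation passes to larger $\lambda$ and
  extinction to smaller $\lambda$. Corollary \ref{c:alt} gives the limit
  $v$ for all remaining $\lambda$.
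\end{proof}

\section{Bistable Nonlinearity}
\label{s:bistable}

In this section
\begin{equation}
  \label{bistable}
  \theta_0>0,\qquad f<0\ \text{on }(0,\theta_0).
\end{equation}
Then $\theta^*>\theta_0$, $v''(0)=-f(\theta^*)<0$, and $V>0$ on
$(0,\theta^*)$. From $\frac12v'^2=V(v)$ we see that $v'$ is negative and
bounded on $(0,\infty)$ and that $v(\pm\infty)=0$. Thus $v$ is the bump
solution, and its energy is
\[
  E_0:=E[v]=\|v'\|^2=2\int_0^{\theta^*}\sqrt{2V(s)}\,ds\in(0,\infty).
\]
Two further assumptions are made in \cite{MZ2013}. One is that
\begin{equation}
  \label{mono}
  f\ \text{is non-increasing on }[0,\theta_1]\ \text{for some }\theta_1>0 .
\end{equation}
The other, that $f$ is asymptotic to a power at zero, will not be used.

\begin{thm}
  \label{t:b1}
  Assume \eqref{bistable}. Then either propagation occurs, or $u(t)\to v$
  uniformly in $\R$, or extinction occurs.
\end{thm}

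\begin{thm}
  \label{t:b2}
  Assume \eqref{bistable} and \eqref{mono}. Then
  \begin{enumerate}
  \item propagation occurs if and only if $E_\infty=-\infty$;
  \item $u(t)\to v$ uniformly if and only if $E_\infty=E_0$;
  \item extinction occurs if and only if $E_\infty=0$.
  \end{enumerate}
\end{thm}

Theorem \ref{t:b1} and the first part of Theorem \ref{t:b2} are contained
in Corollary \ref{c:alt}. Since $E_0\ne0$, the rest of Theorem \ref{t:b2}
follows from the next lemma.

\begin{lemma}
  \label{l:energy}
  Assume \eqref{bistable} and \eqref{mono}. If $E_\infty>-\infty$ and $U$
  is the limit in Proposition \ref{p:conv}, then $E_\infty=E[U]$.
\end{lemma}

\begin{proof}
  By \eqref{mono}, $0\le V(s)\le-sf(s)$ on $[0,\theta_1]$. Fix $L>0$ with
  $U(L)<\theta_1$. For large $t$ we have $u\le\theta_1$ on $[L,\infty)$, so
  $\tau(t):=\int_L^\infty(\frac12u_x^2+V(u))\,dx\ge0$ and
  \[
    \frac12\frac{d}{dt}\int_L^\infty u^2dx
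    =-(uu_x)(L,t)-\int_L^\infty\big(u_x^2-uf(u)\big)dx
    \le-(uu_x)(L,t)-\tau(t).
  \]
  The right-hand side has a limit as $t\to\infty$, because $E[u(t)]$
  converges and $u(t)\to U$ in $C^1([-L,L])$. This limit cannot be
  negative, since $\int_L^\infty u^2dx\ge0$. Hence
  \[
    0\le2\lim_{t\to\infty}\tau(t)
    =E_\infty-\int_{-L}^L\Big(\frac12U'^2+V(U)\Big)dx\le2U(L)|U'(L)| .
  \]
  Let $L\to\infty$.
\end{proof}

We pass to the threshold. Here and in Theorem \ref{t:i3}, the value
$\lambda^*=\infty$ means extinction for every $\lambda$.

\begin{thm}
  \label{t:b3}
  Assume \eqref{bistable} and (P1)--(P3). There is
  $\lambda^*\in(0,\infty]$ such that extinction occurs for
  $\lambda<\lambda^*$ and propagation for $\lambda>\lambda^*$. If
  $\lambda^*<\infty$, then $u_{\lambda^*}(t)\to v$ uniformly in $\R$.
\end{thm}

\begin{proof}
  By Proposition \ref{p:family} and Theorem \ref{t:b1}, it suffices to show
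  that two solutions $u<\tilde u$ cannot both converge to $v$. For
  $\mu\ge0$ let $\psi_\mu$ be the even function defined by
  \[
    \psi_\mu''+(f'(v)-\mu)\psi_\mu=0,\qquad
    \psi_\mu(0)=1,\quad\psi_\mu'(0)=0 .
  \]
  The function $p=-v'$ solves the same equation as $\psi_0$, with $p(0)=0$
  and $p'(0)=f(\theta^*)>0$. Their Wronskian is constant, so
  $(\psi_0/p)'=-f(\theta^*)/p^2$ on $(0,\infty)$. As $p$ is positive and
  bounded there, $\psi_0$ takes negative values. So does $\psi_\mu$ for
  some small $\mu>0$. Let $L$ be its first positive zero.

  If both solutions converge to $v$, then for some $T>0$ the difference
  $w=\tilde u-u>0$ satisfies
  \[
    w_t-w_{xx}=f(\tilde u)-f(u)\ge(f'(v)-\mu)w,\qquad |x|\le L,\ t\ge T .
  \]
  Choose $\varepsilon>0$ with $w(T)\ge\varepsilon\psi_\mu$ on $[-L,L]$. By
  comparison this inequality persists for all $t\ge T$. So
  $w(0,t)\ge\varepsilon$, contradicting $w\to0$.
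\end{proof}

This completes the bistable results of \cite{MZ2013}. We add a
strengthening that is not used elsewhere in the paper. The non-degeneracy
assumptions were removed in \cite{MZ2017}, but there only the inequality
$E_\infty\ge E_0$ was obtained for the threshold solution. On the line,
equality always holds.

\begin{prop}
  \label{p:extra}
  Lemma \ref{l:energy} and Theorem \ref{t:b2} hold without \eqref{mono}.
\end{prop}

\begin{proof}
  Let $E_\infty>-\infty$, and choose $L,T>0$ such that $u\le\theta_0$ for
  $x\ge L$, $t\ge T$. In this region $V(u)\ge0$, so $E_\infty\ge E[U]$ by
  Fatou's lemma. Also $f(u)\le0$ there, so comparison for the heat equation
  gives, for every $k>0$,
  \[
    u(x,t)\le\big(S(t-T)u(T)\big)(x)+e^{k^2t-k(x-L)},\qquad x\ge L,\ t\ge T .
  \]
  At a large time $t$, take $k=\sqrt{(\ln t)/t}$ and
  $R(t)=L+2\sqrt{t\ln t}$. Then
  \[
    \int_{R(t)}^\infty u^2dx\le2\|S(t-T)u(T)\|^2+\frac1{kt^2}\to0
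    \qquad\text{as }t\to\infty .
  \]
  Using \eqref{H} for $|x|\le R(t)$, and $-H\le V(u)\le\frac12Ku^2$
  elsewhere, we obtain
  \[
    E[u(t)]=\|u_x\|^2-\int_\R H\,dx
    \le\|u_x\|^2+2CR(t)\|u_t\|+K\int_{R(t)}^\infty u^2dx .
  \]
  The first term tends to $\|U'\|^2=E[U]$, by $C^1_{loc}$ convergence and
  the bound $\int_r^\infty u_x^2dx\le\|u_x\|_\infty u(r,t)$ for $r>0$. The
  second has lower limit zero, because $\|u_t\|^2$ is integrable at
  $t=\infty$ while $R(t)^{-2}$ is not. Hence $E_\infty\le E[U]$.
\end{proof}

\section{Monostable Nonlinearity}
\label{s:mono}

Now let $\theta_0=0$, that is,
\begin{equation}
  \label{monostable}
  f>0\ \text{on }(0,1).
\end{equation}
Then $\theta^*=0$ and $v\equiv0$. The assumption $f'(0)=0$ of
\cite{MZ2013} is not needed.

\begin{thm}
  \label{t:m1}
  Assume \eqref{monostable}. Then either propagation or extinction occurs.
\end{thm}

\begin{thm}
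  \label{t:m2}
  Assume \eqref{monostable}. Then propagation occurs if and only if
  $E_\infty=-\infty$, and extinction occurs if and only if $E_\infty=0$.
\end{thm}

Both theorems follow from Corollary \ref{c:alt} and the next lemma, which
also covers ignition nonlinearities.

\begin{lemma}
  \label{l:zero}
  If $f\ge0$ on $[0,1]$ and $E_\infty>-\infty$, then $E_\infty=0$.
\end{lemma}

\begin{proof}
  By Proposition \ref{p:conv}, for large $t$ we have $m(t)<1$, and hence
  $V(u)\le0$. Then $\frac12u_x^2\le H$, so $\|u_x\|_\infty\to0$. By
  Corollary \ref{c:alt},
  \[
    0\le E[u(t)]\le\frac12\|u_x\|^2\le m(t)\|u_x\|_\infty\to0 . \qedhere
  \]
\end{proof}

\begin{thm}
  \label{t:m3}
  Assume \eqref{monostable} and (P1)--(P3). Then either extinction occurs
  for every $\lambda$, or propagation occurs for every $\lambda$, or there
  is $\lambda^*\in(0,\infty)$ such that extinction occurs for
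  $\lambda\le\lambda^*$ and propagation for $\lambda>\lambda^*$.
\end{thm}

\begin{proof}
  By Theorem \ref{t:m1}, these are the cases $\lambda^*=\infty$,
  $\lambda^*=0$ and $0<\lambda^*<\infty$ of Proposition \ref{p:family}.
\end{proof}

\section{Ignition Nonlinearity}
\label{s:ign}

Finally, let
\begin{equation}
  \label{ignition}
  \theta_0>0,\qquad f=0\ \text{on }[0,\theta_0].
\end{equation}
Then $\theta^*=\theta_0$ and $v\equiv\theta_0$.

\begin{thm}
  \label{t:i1}
  Assume \eqref{ignition}. Then either propagation occurs, or
  $u(t)\to\theta_0$ locally uniformly in $\R$, or extinction occurs.
\end{thm}

\begin{thm}
  \label{t:i2}
  Assume \eqref{ignition}. Then propagation occurs if and only if
  $E_\infty=-\infty$, and one of the other two alternatives of Theorem
  \ref{t:i1} holds if and only if $E_\infty=0$.
\end{thm}

These follow from Corollary \ref{c:alt} and Lemma \ref{l:zero}. For the
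threshold we assume, as in \cite{MZ2013}, that
\begin{equation}
  \label{convex}
  f\ \text{is convex on }[\theta_0,\theta_0+\delta]\ \text{for some }
  \delta>0 .
\end{equation}
The subsolution below is the one behind \cite[Lemma 4]{Z2006}. Since $f$
is extended by zero, it can be used on the whole line, and the
localization in the proof of that lemma becomes unnecessary.

\begin{thm}
  \label{t:i3}
  Assume \eqref{ignition}, \eqref{convex} and (P1)--(P3). There is
  $\lambda^*\in(0,\infty]$ such that extinction occurs for
  $\lambda<\lambda^*$ and propagation for $\lambda>\lambda^*$. If
  $\lambda^*<\infty$, then $u_{\lambda^*}(t)\to\theta_0$ locally uniformly
  in $\R$.
\end{thm}

\begin{proof}
  By Proposition \ref{p:family}, it suffices to show that two solutions
  $u<\tilde u$ cannot both converge to $\theta_0$ locally uniformly.
  Suppose they do, and fix $T>0$ such that $u(0,t)\le\theta_0+\delta/2$ for
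  $t\ge T$. Put
  \[
    z:=u+\varepsilon\,(u-\theta_0/2).
  \]
  For small $\varepsilon>0$ we have $z\le\theta_0+\delta$ for all $t\ge T$,
  and $z(T)\le\tilde u(T)$. To see the latter, note that $z\le u$ where
  $u\le\theta_0/2$, while $\tilde u(T)-u(T)$ is bounded away from zero on
  the compact set $\{u(T)\ge\theta_0/2\}$.

  The function $f$ is convex on $(-\infty,\theta_0+\delta]$ and vanishes at
  $\theta_0/2$. Since $u=(z+\varepsilon\theta_0/2)/(1+\varepsilon)$, it
  follows that
  \[
    z_t-z_{xx}=(1+\varepsilon)f(u)\le f(z)\qquad\text{for }t\ge T .
  \]
  By comparison, $z\le\tilde u$ for $t\ge T$. Setting $x=0$ and letting
  $t\to\infty$ gives $\theta_0+\varepsilon\theta_0/2\le\theta_0$, a
  contradiction.
\end{proof}

\end{document}
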